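\documentclass[11pt]{amsart}
\usepackage{amssymb,mathrsfs}

\parskip=\smallskipamount

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}
\newcommand{\bU}{\mathbb U}
\newcommand{\sP}{\mathscr P}
\newcommand{\what}{\widehat}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{Hulls of Surfaces: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the theorem of Izzo and Stout that each compact
surface has a smooth totally real embedding in $\bC^3$ whose polynomially convex
hull is nontrivial and free of analytic discs. One formula serves for all
surfaces, and no earlier example of a hull without discs is assumed.
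\end{abstract}

\maketitle

\section{Introduction.}

The purpose of this note is to give a simple proof of the following theorem of
Izzo and Stout \cite{IS}.

\begin{theorem}\label{main}
Every compact surface is homeomorphic to a smooth totally real surface
$\Sigma\subset\bC^3$ such that $\what\Sigma\neq\Sigma$ and such that
$\what\Sigma$ contains no analytic disc.
\end{theorem}

Here $\what\Sigma$ is the polynomially convex hull. The surface need not be
orientable, and it may have a boundary. Every compact surface has a smooth
structure, so we take it to be smooth from the outset, and $\Sigma$ will be
diffeomorphic to it.

The first nontrivial hull without analytic discs is due to Stolzenberg
\cite{Sto}. Wermer \cite{Wer}, following an idea of Cole, obtained another as a
limit of more and more highly branched curves, and Alexander \cite{Ale} found a
subset of the unit torus in $\bC^2$ with such a hull. From Alexander's set,
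Izzo, Samuelsson Kalm, and Wold \cite{ISW} deduced Theorem~\ref{main} for the
torus.

We know of two proofs of the general case, and both start from Alexander's
theorem. Izzo and Stout place his set in a disc and construct on the disc a
function whose nonzero level sets are polynomially convex. They then use the
classification of surfaces, with special functions on the torus and on the
projective plane, and they reach surfaces with boundary through a theorem on peak
points. Arosio and Wold \cite{AW} obtain the theorem, and its analogue in higher
dimensions, from a relative version of the theorem that totally real manifolds
of dimension less than $n$ in $\bC^n$ can be perturbed to be polynomially
convex. Their deduction is brief, but the perturbation theorem requires an
infinite iteration that rests on stability results for hulls and on
approximation by automorphisms of $\bC^n$.

The proof below uses none of these results, Alexander's included. Beyond
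standard analysis and differential topology, it needs only two classical
theorems of Whitney about smooth maps of surfaces, which are stated in
Section~2.

Throughout, \emph{smooth} means $\mathscr C^\infty$, and $\bU$ is the open unit
disc in $\bC$. An \emph{analytic disc} is the image of a nonconstant holomorphic
map $\bU\to\bC^n$. A surface is \emph{totally real} if none of its tangent
planes is a complex line. The coordinates are $(z,w)$ on $\bC^2$ and $(z,w,u)$
on $\bC^3$. In place of the torus we work with the annulus
\[
A=\{(w/|w|,\,w):1<|w|<3\}\subset\bC^2 .
\]

\begin{theorem}\label{seed}
There is a compact set $E\subset A$ with these properties:

\noindent{\rm(i)} $\what E$ contains no analytic disc.

\noindent{\rm(ii)} $\what E$ contains the origin and a point $(\frac12,w_0)$
with $w_0\ne0$.
\end{theorem}

This is a variant of Alexander's theorem, and the idea of confining such a set
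to a totally real surface is his. We prove it by Wermer's method, using plain
sums of square roots as Harz, Shcherbina, and Tomassini \cite{HST} do. Our
radicands are chosen so that the boundaries of all the curves stay in $A$.

From \cite{ISW} and \cite{IS} we take the plan of putting $E$ in a surface
$S\subset\bC^2$, passing to the graph of a function that vanishes on $E$, and
cutting the graph along level sets. The main simplification lies in the choice
of the function. With $S$ in a suitable position, our surface is
\[
\Sigma=\{(z,w,\rho(z,w)\,\overline w):(z,w)\in S\},
\]
where $\rho:S\to[0,1]$ is \emph{any} smooth function that has zero set $E$ and
equals one off a compact subset of $A$. The polynomial $wu$ is real on $\Sigma$,
and $zu$ is real on the part of $\Sigma$ over a disc that contains $A$. These
two facts allow the hull to be computed in a few lines.

\section{Preliminaries on Surfaces.}

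We use the following results of Whitney. Part (a) is in \cite{Wh1}. For part (b)
see \cite{Wh2} or \cite[Chapter~VI, \S2]{GG}.

\begin{theorem}\label{whitney}
Let $M$ be a compact smooth surface without boundary.

\noindent{\rm(a)} $M$ embeds smoothly in $\bR^4$.

\noindent{\rm(b)} Every smooth map $M\to\bR^2$ is a $\mathscr C^1$ limit of
smooth maps that have near each point, in suitable local coordinates on the
source and the target, one of the forms
\[
(x,y)\mapsto(x,y),\qquad (x,y)\mapsto(x,y^2),\qquad (x,y)\mapsto(x,y^3-xy).
\]
\end{theorem}

Each of the three forms is at most three-to-one, has rank at least one
everywhere, and has rank two on a dense set. Nothing else about them will be
used.

We extend the annulus $A$ to a disc. Fix a smooth, strictly increasing function
$\vp:[0,\infty)\to(0,\infty)$ with $\vp(s)\ge\sqrt s$ for all $s$ and with
equality for $s\ge1$. (Take $\vp(s)=\sqrt{s+\beta(s)}$, where $\beta\geq0$ is
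smooth, $\beta(0)>0$, $\beta'>-1$, and $\beta=0$ on $[1,\infty)$.) Put
\[
\Delta=\bigl\{\bigl(w/\vp(|w|^2),\,w\bigr):|w|\le3\bigr\}.
\]
Then $A\subset\Delta\subset\{\Re z\le1\}$.

\begin{lemma}\label{position}
Every compact smooth surface is diffeomorphic to a smooth surface
$S\subset\bC^2$ such that:

\noindent{\rm(i)} The map $w:S\to\bC$ has finite fibers and has rank at least
one everywhere.

\noindent{\rm(ii)} $S\cap\{|w|\le3\}=\Delta\cup Y$ for a compact set
$Y\subset\{\Re z\ge2\}$.
\end{lemma}

\begin{proof}
Call the surface $S_0$. Let $M$ be $S_0$ if the boundary $bS_0$ is empty, and
the double of $S_0$ otherwise. Choose an embedding $(f,g):M\to\bC^2$. Embeddings
form a $\mathscr C^1$-open set, so we may suppose that $g$ has the local forms
of Theorem~\ref{whitney}(b). Then $g$ has rank at least one everywhere and, by
compactness, finite fibers. From now on restrict $f$ and $g$ to $S_0$.

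The set $g(S_0)$ has interior, so by Sard's theorem it contains a regular value
of $g$ that is not in $g(bS_0)$. Translate this value to $0$, and let
$g^{-1}(0)=\{p_0,\dots,p_k\}$. The numbers $f(p_j)$ are distinct. Label them so
that $f(p_0)$ is an extreme point of their convex hull. A line then separates
$f(p_0)$ from the others, so after composing $f$ with a complex-affine
automorphism of $\bC$ we have $\Re f(p_0)<1$ and $\Re f(p_j)>2$ for $j\ge1$.

For small $r>0$ the set $\{|g|\le r\}$ is the union of disjoint closed discs
$D_0,\dots,D_k$ in the interior of $S_0$, each mapped diffeomorphically by $g$
onto $\{|w|\le r\}$, with $\Re f<1$ on $D_0$ and $\Re f>2$ on the others.
Rescale $g$ so that $r=4$. Let $\chi:S_0\to[0,1]$ be smooth, supported in the
interior of $D_0$, and equal to one on $D_0\cap\{|g|\le3\}$. Set
\[
\tilde f=(1-\chi)f+\chi\,g/\vp(|g|^2).
\]
The map $(\tilde f,g)$ is still an embedding. Indeed, it is unchanged off $D_0$;
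the function $g$ alone embeds $D_0$; and since $\Re\tilde f\le1$ on $D_0$, the
image of $D_0$ misses the images of $D_1,\dots,D_k$. The image $S$ of
$(\tilde f,g)$ satisfies (i) and (ii).
\end{proof}

\section{Preliminaries on Polynomial Convexity.}

For compact $X\subset\bC^n$, the hull $\what X$ consists of the points $x$ such
that $|Q(x)|\le\max_X|Q|$ for every polynomial $Q$. We write $\sP(X)$ for the
algebra of uniform limits on $X$ of polynomials. The next lemma is a standard
part of the theory of sets of antisymmetry (compare Bishop \cite{Bis}); we
include its proof.

\begin{lemma}\label{anti}
If $x\in\what X$, there is a compact set $K\subset X$ such that $x\in\what K$
and every real-valued function in $\sP(K)$ is constant.
\end{lemma}

\begin{proof}
The Hahn--Banach and Riesz theorems give a probability measure $\mu$ on $X$ with
$Q(x)=\int Q\,d\mu$ for all polynomials $Q$. If $K$ is its support, then
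$x\in\what K$. The identity $\int f^2\,d\mu=(\int f\,d\mu)^2$ holds for
polynomials and hence for all $f\in\sP(K)$. For real $f$ it says that
$\int(f-\int f\,d\mu)^2\,d\mu=0$, so $f$ is constant on $K$.
\end{proof}

\section{Proof of Theorem~\ref{seed}.}

Let $a_1,a_2,\dots$ be distinct nonzero points that are dense in $\bU$, and put
\[
U_n=\{z\in\bU:|z-a_n|<1/n\},\qquad q_n(z)=z(z-a_n)(1-\overline a_nz).
\]
The reason for this choice of $q_n$ is that
\begin{equation}\label{real}
q_n(z)=z^2|z-a_n|^2\quad\text{when }|z|=1 .
\end{equation}
With positive numbers $\ve_1,\ve_2,\dots$ still to be chosen, let $P_0=w-2z$ and
\[
P_n(z,w)=\prod\Bigl(w-2z\pm\ve_1\sqrt{q_1(z)}\pm\dots\pm\ve_n\sqrt{q_n(z)}\Bigr),
\]
the product being over all $2^n$ choices of signs. The product is even in each
square root, so $P_n$ is a polynomial in $z$ and $w$. It is monic of degree
$2^n$ in $w$. The compact curve
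\[
V_n=\{(z,w):|z|\le1,\ P_n(z,w)=0\}
\]
contains the origin, and by \eqref{real} its boundary $V_n\cap\{|z|=1\}$ lies in
the cylinder
\[
\Gamma=\{(z,tz):|z|=1,\ t\in\bR\}.
\]

For $n\ge1$, \emph{the curve $V_n$ does not contain the graph of any holomorphic
function $w=f(z)$ on $U_n$.} For on a small disc about $a_n$ the functions
$q_1,\dots,q_{n-1}$ have no zeros and so have holomorphic square roots. Over
this disc $P_n$ is a product of factors $(w-h(z))^2-\ve_n^2q_n(z)$ with $h$
holomorphic. If $P_n(z,f(z))$ vanished identically, then
$(f-h)^2=\ve_n^2q_n$ identically for one of these $h$. That is impossible,
because $q_n$ has a simple zero at $a_n$.

Starting with $\delta_0=\frac12$, we now choose $\ve_n>0$ and $\delta_n>0$
inductively so that the compact sets
\[
X_n=\{(z,w):|z|\le1,\ |P_n(z,w)|\le\delta_n\}
\]
satisfy, for $n\geq1$, the following conditions:
\begin{enumerate}
\item[(a)] $X_n\subset X_{n-1}$.
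\item[(b)] $X_n$ contains no graph of a holomorphic function on $U_n$.
\item[(c)] $X_n$ contains no closed disc of radius $1/n$ in a line
$z=\text{constant}$.
\end{enumerate}
Each point of $V_n$ is within $2\ve_n$ of $V_{n-1}$, so we can fix $\ve_n$ so
small that $|P_{n-1}|<\delta_{n-1}$ on $V_n$. As $\delta_n$ decreases to zero,
$X_n$ decreases to $V_n$, and thus (a) holds for all small $\delta_n$. So does
(b), for otherwise Montel's theorem would give in the limit a holomorphic
function on $U_n$ with graph in $V_n$. Finally, since $P_n$ is monic in $w$,
Cauchy's estimate gives (c) as soon as $\delta_n<(1/n)^{2^n}$.

The set $X=\bigcap X_n$ is defined by polynomial inequalities and so is
polynomially convex. Suppose that $(g_1,g_2):\bU\to X$ is holomorphic and
nonconstant. If $g_1$ is constant, then $g_2$ is an open map, and (c) fails for
large $n$. If $g_1$ is not constant, then by inverting it locally we find in $X$
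the graph of a holomorphic function on a nonempty open subset of $\bU$. This
open set contains some $U_n$, and (b) fails. Hence $X$ contains no analytic
disc.

Put $E_n=X_n\cap\Gamma$ and $E=\bigcap E_n$. The points of $E_0$ are the points
$(z,tz)$ with $|z|=1$ and $|t-2|\le\frac12$, so $E$ is a compact subset of $A$.
As $\what E\subset X$, assertion (i) holds.

For any polynomial $Q$, the maximum principle on the curve $V_n$ gives
$\max_{V_n}|Q|\le\max_{E_n}|Q|$. The right side tends to $\max_E|Q|$, because
the nonempty compact sets $E_n$ decrease to $E$. Therefore, if $x_n\in V_n$ for
each $n$, every subsequential limit of $(x_n)$ lies in $\what E$. Each $V_n$
contains the origin and some point $(\frac12,w_n)$, and $|w_n-1|\le\frac12$
since $V_n\subset X_0$. This proves (ii). \qed

\section{Proof of Theorem~\ref{main}.}

Realize the given surface as a surface $S\subset\bC^2$ as in
Lemma~\ref{position}, and let $E$ be the set of Theorem~\ref{seed}. By
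Lemma~\ref{position}(ii), the annulus $A$ is an open subset of $S$. Every closed
subset of a manifold is the zero set of a smooth function, so there is a smooth
function $\rho:S\to[0,1]$ that vanishes exactly on $E$ and equals one off a
compact subset of $A$. Let
\[
\Sigma=\{(z,w,\rho(z,w)\,\overline w):(z,w)\in S\}.
\]
Being a graph, $\Sigma$ is a smooth surface diffeomorphic to $S$.

\begin{lemma}\label{tr}
The surface $\Sigma$ is totally real.
\end{lemma}

\begin{proof}
The part of $\Sigma$ over $A$ is a graph over the $w$-plane on which $z=w/|w|$.
It has no complex tangent, because
$\partial(w/|w|)/\partial\overline w=-w^2/(2|w|^3)\ne0$. Near any other of its
points, $\Sigma$ lies in the real subspace $\{u=\overline w\}$. The only complex
line through the origin in this subspace is the $z$-axis, and by
Lemma~\ref{position}(i) it is not a tangent plane of $\Sigma$.
\end{proof}

\begin{lemma}\label{hull}
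$\what\Sigma=\Sigma\cup(\what E\times\{0\})$.
\end{lemma}

\begin{proof}
The right side is contained in the left because $E\times\{0\}\subset\Sigma$.
Conversely, let $x\in\what\Sigma$. Choose $K\subset\Sigma$ as in
Lemma~\ref{anti}, and let $L\subset S$ be its projection to $\bC^2$. On $\Sigma$
the polynomial $wu$ equals $\rho|w|^2$ and so is real. Hence there is a constant
$c\ge0$ such that
\[
wu=\rho|w|^2=c\quad\text{on }K.
\]

Observe that \emph{if $\rho$ is a positive constant on $L$, then $x\in\Sigma$.}
For then $\overline w=u/\rho$ belongs to $\sP(K)$, so $\Re w$ and $\Im w$ belong
to $\sP(K)$ and are constant on $K$. By Lemma~\ref{position}(i) the set $K$ is
finite, whence $x\in\what K=K\subset\Sigma$.

We may therefore assume that $\rho(p)<1$ for some $p\in L$. Then $p\in A$, and
so $c<9$. Each point of $L$ either lies in $A$ or satisfies $\rho=1$ and
$|w|^2=c$. Thus $|w|<3$ on $L$, and $L\subset\Delta\cup Y$. By Runge's theorem
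in the variable $z$, the function on $K$ that is $1$ where $\Re z\le1$ and $0$
where $\Re z\ge2$ belongs to $\sP(K)$. It must be constant, and since
$p\in\Delta$, we get $L\subset\Delta$.

If $c=0$, then $\rho=0$ or $w=0$ at each point of $L$. So
$L\subset E\cup\{(0,0)\}\subset\what E$ and $u=0$ on $K$, and it follows that
$x\in\what E\times\{0\}$.

If $c>0$, we use the equation $z=w/\vp(|w|^2)$ of $\Delta$. It shows that
\[
zu=c/\vp(|w|^2)\quad\text{on }K .
\]
The polynomial $zu$ is thus real on $K$, and hence constant. As $\vp$ is
strictly increasing, $|w|$ is constant on $L$. Then $\rho=c/|w|^2$ is a positive
constant on $L$, and $x\in\Sigma$ by the observation above.
\end{proof}

The theorem now follows. The point $(\frac12,w_0,0)$ given by
Theorem~\ref{seed}(ii) lies in $\what\Sigma$. It does not lie in $\Sigma$,
because a point of $\Sigma$ with $u=0$ and $w\ne0$ lies over $E$, where $|z|=1$.
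So $\what\Sigma\ne\Sigma$.

Let $g:\bU\to\bC^3$ be holomorphic with image in $\what\Sigma$. If
$g(\bU)\subset\what E\times\{0\}$, then $g$ is constant by
Theorem~\ref{seed}(i). Otherwise, since $\what E\times\{0\}$ is closed,
Lemma~\ref{hull} shows that $g$ maps a nonempty open set into $\Sigma$. At each
point $\zeta$ of this open set, the complex subspace $\bC\,g'(\zeta)$ is
contained in a tangent plane of $\Sigma$, so $g'(\zeta)=0$ by Lemma~\ref{tr}.
Again $g$ is constant. Thus $\what\Sigma$ contains no analytic disc, and
Theorem~\ref{main} is proved. \qed

\section{Remarks.}

1. The factor $\overline w$ is what allows $\rho$ to be arbitrary. If the third
coordinate were $\rho$ itself, a level curve of $\rho$ that winds around $A$
might bound an analytic disc, which would lift to the hull of the graph. Much of
the work in \cite[Section~5]{IS} goes into excluding such discs. On our level
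sets $wu=c>0$, the function $1/w=u/c$ is the restriction of a polynomial, and
the difficulty does not arise. The product of two coordinates plays a related
part in Wermer's and Gamelin's descriptions of the hulls of rotation-invariant
sets; see \cite{Gam}.

2. With $\rho\equiv1$, the argument shows that
$\{(z,w,\overline w):(z,w)\in S\}$ is totally real and polynomially convex. This
recovers the known fact that every compact surface has such an embedding in
$\bC^3$; see \cite{FR} and \cite[Section~13]{IS}.

3. Lemma~\ref{position} is special to surfaces. We make no claim to reprove the
results of \cite{AW} on manifolds of higher dimension or on arbitrary prescribed
hulls.

\end{document}
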